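\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Embedding theorem for $\Z^k$-actions]
{A short proof of the embedding theorem for $\Z^k$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman, Qiao and Tsukamoto proved that a $\Z^k$-action with the marker property embeds in the shift
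on $([0,1]^D)^{\Z^k}$ once its mean dimension is below $D/2$, and in a space of band-limited signals
once its mean dimension is below half the band-width. We give a short self-contained proof of both
theorems. The new idea is to contract each cell of a dynamical Voronoi diagram towards its marker and
to write the information of the whole cell on the contracted cell. A contracted cell can overlap
another cell only if that cell has a heavier marker, so the cells can be decoded in order of weight.
The proof needs no Rokhlin lemma, no separate treatment of boundaries or small cells, and no complex
analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

How many real numbers per unit of time does it take to record a dynamical system without loss? Mean
dimension gives a lower bound. Gutman, Qiao and Tsukamoto \cite{GQT} showed that, for $\Z^k$-actions
with the marker property, any rate above twice this bound is enough. Their proof is long, and later
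proofs either treat only $k=1$ or rest on a substantial theory of Rokhlin towers. We give a proof
whose tools are the Baire category theorem, a Neumann series, the minors of a finite matrix, basic
Fourier analysis, and two linear inequalities describing a Voronoi wall.

\subsection{Discrete signals}

A \textbf{dynamical system} $(X,\Z^k,T)$ is a continuous action of $\Z^k$ on a nonempty compact metric
space $(X,d)$. An \textbf{embedding} is an equivariant continuous injection. The system has the
\textbf{marker property} if for each $M\geq 1$ some open set $U\subset X$ satisfies
\[ X=\bigcup_{n\in\Z^k}T^{-n}U,\qquad U\cap T^{-n}U=\emptyset\quad(0<|n|<M). \]
Free minimal actions and their extensions are examples.

The mean dimension $\mdim(X)$ was introduced by Gromov \cite{Gromov}. Lindenstrauss and Weiss \cite{LW}
showed that it obstructs embeddings into the shift on $([0,1]^D)^{\Z^k}$. For minimal $\Z$-actions,
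Lindenstrauss \cite{Lin} obtained an embedding when $\mdim(X)<D/36$. Gutman and Tsukamoto \cite{GT}
reached $D/2$, which is best possible by \cite{LT}. For $\Z^k$-actions with the marker property, a
non-optimal bound was found in \cite{GLT}. The optimal one is the first theorem that we reprove.

\begin{maintheorem}[Gutman--Qiao--Tsukamoto]\label{main: discrete}
Let $D$ be a natural number. Every system $(X,\Z^k,T)$ with the marker property and $\mdim(X)<D/2$
embeds in the shift on $([0,1]^D)^{\Z^k}$.
\end{maintheorem}

\subsection{Band-limited signals}

We use the Fourier transform $\hat\varphi(\xi)=\int\varphi(t)e^{-2\pi\sqrt{-1}\,t\cdot\xi}\,dt$, extended
to tempered distributions. A bounded continuous function $\varphi$ on $\R^k$ is \textbf{band-limited in}
a compact set $K$ if $\supp\hat\varphi\subset K$. Given $a_1,\dots,a_k>0$, let
$\mathcal B_1(a_1,\dots,a_k)$ be the space of continuous $\varphi:\R^k\to[-1,1]$ band-limited in
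$\prod_i[-a_i/2,a_i/2]$, with the topology of locally uniform convergence. The group $\Z^k$ acts on it
by the shift $\varphi\mapsto\varphi(\cdot+n)$.

\begin{maintheorem}[Gutman--Qiao--Tsukamoto]\label{main: continuous}
Every system $(X,\Z^k,T)$ with the marker property and $\mdim(X)<a_1\cdots a_k/2$ embeds in the shift on
$\mathcal B_1(a_1,\dots,a_k)$.
\end{maintheorem}

As in \cite{GQT}, the first theorem follows from the second by sampling.

\begin{proof}[Proof of Main Theorem \ref{main: discrete} from Main Theorem \ref{main: continuous}]
Take positive numbers $a_1<D$ and $a_2,\dots,a_k<1$ with $a_1\cdots a_k>2\,\mdim(X)$, and embed $X$ in
$\mathcal B_1(a_1,\dots,a_k)$. Restriction to the lattice $D^{-1}\Z\times\Z^{k-1}$ is a continuous
equivariant map from this space to $([-1,1]^D)^{\Z^k}$. It is injective by Lemma \ref{lem: sampling}
below.
\end{proof}

\subsection{Earlier proofs versus the present proof}

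Naryshkin \cite{Nar} extended Main Theorem \ref{main: discrete} to actions of amenable groups with the
uniform Rokhlin property and comparison, and derived these two properties from the marker property for
abelian groups. Under the same two properties, Gutman and Liu \cite{GL} proved that embeddings are
generic. For $k=1$ there are three further approaches. Levin \cite{Lev} treated minimal systems by
Kolmogorov covers. Shi \cite{Shi} proved a marker-free theorem for the dynamical dimension of
Meyerovitch \cite{Mey}, using a matching lemma on intervals of $\Z$. It gives Main Theorem
\ref{main: discrete} for $k=1$ because the two dimensions agree under the marker property \cite{Mey}.
Gutman and Wang \cite{GW} simplified the complex analysis of \cite{GQT} for $k=1$, keeping its two
tilings and its tax system. Each of these papers goes beyond the main theorems in a direction that we
do not pursue. For Main Theorem \ref{main: continuous} with $k\geq2$ we know of no proof other than the
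original one.

The earlier proofs for general $k$ cut each orbit into tiles and meet two difficulties.

\begin{description}
\item[(1) Boundaries and small tiles] The code of a tile does not record the points near its boundary,
and small tiles have no usable code. One has to show that such points are rare, and then to move their
information into large tiles. This is done by a tax system in \cite{GT,GQT} and by comparison in
\cite{Nar,GL}. \emph{We need neither step.} Every cell, however small, records a neighborhood of
itself on a contracted copy of that neighborhood. Different copies are automatically far apart, and the
interference between cells is triangular (Proposition \ref{prop: cubes}).

\item[(2) Recovering the tiling] The decoder must know the tiles. In \cite{GQT} a second tiling is built
from the zeros of a holomorphic map $\mathbb C^k\to\mathbb C^k$, which is itself built from a first
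tiling. \emph{We use one diagram and transmit its marker sequence.} Any nonzero rapidly decreasing
filter is injective on sufficiently separated sequences (Lemma \ref{lem: marker}).
\end{description}

Several ingredients are borrowed. From \cite{GT,GQT} we take the use of band-limited signals, and from
\cite{GQT} the splitting $g=g_1+g_2$ into disjoint frequency bands and the interpolation by a Neumann
series. We sum this series in a space of continuous functions on $X$, which replaces the averaging over
random sets in \cite[Section 4]{GQT}. Our Baire space is of the kind used in \cite{GW}. Voronoi diagrams
with weighted markers come from \cite{GLT}; ours are power diagrams \cite{Aur}. A homothety towards the
marker already occurs in \cite{GLT} and \cite[Section 5.3]{GQT}, where it serves to estimate boundaries.
Recovering a sparse vector with a matrix whose minors are nonzero is standard in coding theory, and Shi
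\cite{Shi} applies this principle to partitions of unity. Lemma \ref{lem: marker} is a soft form of
super-resolution (compare \cite{Don}), and our decoding imitates successive cancellation in information
theory. What we believe to be new is the use of contracted cells as carriers, together with decoding in
order of weight.

\subsection{Organization of the paper}

Section \ref{sec: prelim} recalls standard facts. Section \ref{sec: main} reduces Main Theorem
\ref{main: continuous} to a perturbation statement. Sections \ref{sec: interpolation} and
\ref{sec: voronoi} prepare the analysis and the geometry, and Section \ref{sec: proof} completes the
proof. Section \ref{sec: other}, which is not needed for the main theorems, answers a question of
\cite{GQT} on other frequency domains.

\section{Preliminaries}\label{sec: prelim}

A subset of $\R^k$ is \textbf{$M$-separated} if its distinct points are at Euclidean distance at least
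$M$.

\subsection{Mean dimension}

Put $[N]=\{0,\dots,N-1\}^k$ and $d_{[N]}(x,y)=\max_{n\in[N]}d(T^nx,T^ny)$. Let
$\widim_\varepsilon(X,d_{[N]})$ be the least dimension of a finite simplicial complex $P$ admitting a
continuous map $\Pi:X\to P$ whose fibers have $d_{[N]}$-diameter less than $\varepsilon$. Then
\[ \mdim(X)=\sup_{\varepsilon>0}\ \lim_{N\to\infty}\frac{\widim_\varepsilon(X,d_{[N]})}{N^k}. \]

\begin{lemma}\label{lem: partition}
Let $\rho>2\,\mdim(X)$ and $\varepsilon>0$. For all large $N$ there is a finite continuous partition of
unity $(\phi_v)_{v\in V}$ on $X$, with no $\phi_v$ identically zero, such that
\begin{enumerate}
\item at each point at most $\rho N^k/2$ of the functions $\phi_v$ are nonzero;
\item if $\phi_v(x)>0$ and $\phi_v(y)>0$, then $d_{[N]}(x,y)<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $N$ we can take $\Pi:X\to P$ as above with $\dim P+1\leq\rho N^k/2$. By compactness, the
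distance from $\Pi(x)$ to $\Pi(y)$ has a positive lower bound on $\{d_{[N]}(x,y)\geq\varepsilon\}$.
Subdivide $P$ until all open stars have diameter below this bound. Compose the barycentric coordinates
with $\Pi$ and discard the zero functions.
\end{proof}

\subsection{Band-limited functions}

If uniformly bounded functions band-limited in $K$ converge locally uniformly, then they converge as
tempered distributions, so the limit is band-limited in $K$. We use this for all limits and series below.
The next lemma is classical.

\begin{lemma}[Sampling]\label{lem: sampling}
Let $\varphi$ be a bounded continuous function band-limited in $\prod_i[-a_i/2,a_i/2]$, and let
$b_i>a_i$. If $\varphi$ vanishes on $\prod_i b_i^{-1}\Z$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Given $t_0$, take a rapidly decreasing $u$ with $u(t_0)\neq0$, band-limited in a small ball around $0$.
The Fourier transform of $u\varphi$ is smooth and supported inside $\prod_i(-b_i/2,b_i/2)$. Its Fourier
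coefficients on this box are multiples of the values of $u\varphi$ on the lattice, so they vanish. Thus
$u\varphi=0$ and $\varphi(t_0)=0$.
\end{proof}

\section{Main proposition}\label{sec: main}

In Sections \ref{sec: main}--\ref{sec: proof} the system $X$ satisfies the hypotheses of Main Theorem
\ref{main: continuous}, and $\Omega=\prod_i(-a_i/2,a_i/2)$ is the \emph{open} box.

\subsection{Statement}

A \textbf{signal map} is a continuous function $f:X\times\R^k\to\R$ such that
\[ f(T^nx,t)=f(x,t+n)\qquad(n\in\Z^k). \]
It is bounded, being determined by its values on $X\times[0,1]^k$. Signal maps form a Banach space under
the supremum norm $\norm{\cdot}$. We write $f(x)=f(x,\cdot)$, and call $f$ band-limited in $K$ if every
$f(x)$ is. Let $E_0$ be the vector space of signal maps that are band-limited in some compact subset of
$\Omega$.

\begin{proposition}[Main Proposition]\label{prop: main}
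For every $f\in E_0$ and $\delta>0$ there is $g\in E_0$ such that $\norm{g-f}\leq\delta$ and
\[ g(x)=g(y)\ \Longrightarrow\ d(x,y)<\delta. \]
\end{proposition}

\begin{proof}[Proof of Main Theorem \ref{main: continuous} from Proposition \ref{prop: main}]
Let $E$ be the closure of $E_0$. Its elements are band-limited in $\overline\Omega$. Let $O_j$ be the set
of $g\in E$ such that $g(x)\neq g(y)$ whenever $d(x,y)\geq1/j$. For $g\in O_j$, the lower semicontinuous
function $\sup_t|g(x,t)-g(y,t)|$ has a positive lower bound on the compact set $\{d(x,y)\geq1/j\}$. So
$O_j$ is open. It is dense by Proposition \ref{prop: main}. The Baire category theorem gives
$g\in\bigcap_jO_j$, and $x\mapsto g(x)/(1+\norm{g})$ is the required embedding.
\end{proof}

\subsection{Strategy}

We place weighted markers along each orbit and form their Voronoi cells. We cover each cell by cubes of
side $N$ from a grid based at its marker. The orbit over one cube is described, up to a small error, by a
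vector with at most $q/2$ nonzero entries, and we give each cube $q$ sampling points. The cubes of
neighboring cells overlap, so we move all sampling points towards their marker by a factor $\theta<1$
close to $1$.

To see what this achieves, take $k=1$ and two markers $0$ and $n>0$, with the wall between their cells at
$b$. After contraction, the cell of $0$ ends at $\theta b$ and the cell of $n$ begins at
$\theta b+(1-\theta)n$. This leaves a long gap, so we can prescribe the signal at all sampling points.
The prescribed values must stay close to $f$, so they also depend on the information of the cells in
which the sampling points land. But the contracted cell of $0$ enters the cell of $n$ only if
$\theta b>b$, that is, if $b<0$. This forces $n$ to be much heavier than $0$. So we can decode the heavy
cells first. For general $k$ we argue in the same way along the line through the two markers.

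\subsection{Notation}\label{subsec: notation}

Choose positive rational numbers $\rho_1,\dots,\rho_k$ and $\theta\in(0,1)$ such that $\rho_i<\theta a_i$
and $\rho:=\rho_1\cdots\rho_k>2\,\mdim(X)$. Let $L$ be a common denominator of the $\rho_i$. Set
\[ \Gamma=\prod_{i=1}^k\rho_i^{-1}\Z,\qquad
   \chi(t)=\chi_*(t)\prod_{i=1}^k\sinc(\rho_it_i/\theta),\qquad
   \chi_\gamma(t)=\chi(t-\theta\gamma)\quad(\gamma\in\Gamma). \]
Here $\sinc(s)=\sin(\pi s)/(\pi s)$, and $\chi_*$ is a real rapidly decreasing function with $\chi_*(0)=1$,
band-limited in so small a ball around $0$ that $\supp\hat\chi\subset\Omega$. Only the following
properties will be used.

\begin{condition}\label{cond}
\begin{enumerate}
\item $\Gamma+L\Z^k=\Gamma$ and $\#(\Gamma\cap[0,L)^k)=\rho L^k$, where $\rho>2\,\mdim(X)$.
\item The $\chi_\gamma$ are real and band-limited in one compact set $K_0\subset\Omega$, and
$|\chi_\gamma(t)|\leq C_0(1+|t-\theta\gamma|)^{-k-1}$ with $C_0$ independent of $\gamma$.
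\item $\chi_\gamma(\theta\gamma)=1$, and $\chi_\gamma(\theta\gamma')=0$ for $\gamma'\in\Gamma\setminus\{\gamma\}$.
\end{enumerate}
\end{condition}

Fix $\kappa\in(0,1]$ such that $\theta\Gamma$ is $\kappa$-separated. Then fix $C,r\geq1$ such that, for
every $\kappa$-separated set $\Lambda\subset\R^k$ and every $t\in\R^k$,
\begin{equation}\label{eq: tails}
 \sum_{\lambda\in\Lambda}\frac{C_0}{(1+|t-\lambda|)^{k+1}}\leq C,\qquad
 \sum_{\lambda\in\Lambda,\ |t-\lambda|\geq r}\frac{C_0}{(1+|t-\lambda|)^{k+1}}\leq\frac12.
\end{equation}

\section{Interpolation and encoding of markers}\label{sec: interpolation}

\begin{lemma}[Interpolation]\label{lem: interpolation}
Let $G\subset\Gamma$ be finite, and let $p_\gamma:X\to[0,1]$ $(\gamma\in G)$ be continuous functions such that
\begin{equation}\label{eq: admissible}
 n\neq0,\quad p_\gamma(x)>0,\quad p_{\gamma'}(T^nx)>0
 \quad\Longrightarrow\quad|\theta\gamma-(n+\theta\gamma')|\geq r.
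\end{equation}
For every $u\in C(X,\R^G)$ there is a signal map $h$, band-limited in $K_0$, such that
$\norm{h}\leq2C\norm{u}$ and $h(x,\theta\gamma)=u_\gamma(x)$ whenever $p_\gamma(x)=1$.
Here $\norm{u}=\max_{x,\gamma}|u_\gamma(x)|$.
\end{lemma}

\begin{proof}
For $c\in C(X,\R^G)$ define
\begin{align*}
 h_c(x,t)&=\sum_{n\in\Z^k}\sum_{\gamma'\in G}p_{\gamma'}(T^nx)\,c_{\gamma'}(T^nx)\,\chi_{\gamma'}(t-n),\\
 (\mathcal Rc)_\gamma(x)&=p_\gamma(x)\sum_{n\neq0}\sum_{\gamma'\in G}
   p_{\gamma'}(T^nx)\,c_{\gamma'}(T^nx)\,\chi_{\gamma'}(\theta\gamma-n).
\end{align*}
The series converge uniformly in $x$ and locally uniformly in $t$. So $h_c$ is a signal map band-limited
in $K_0$, and $\mathcal R$ is a linear operator on $C(X,\R^G)$. Fix $x$. By \eqref{eq: admissible},
applied along the orbit of $x$, the points $n+\theta\gamma'$ with $p_{\gamma'}(T^nx)>0$ are distinct and
$\kappa$-separated. Hence \eqref{eq: tails} and \eqref{eq: admissible} give $\norm{h_c}\leq C\norm{c}$ and
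$\norm{\mathcal Rc}\leq\norm{c}/2$. Take $c=(\mathrm{id}+\mathcal R)^{-1}u$, so that
$\norm{c}\leq2\norm{u}$. If $p_\gamma(x)=1$, then Condition \ref{cond} (3) gives
$h_c(x,\theta\gamma)=c_\gamma(x)+(\mathcal Rc)_\gamma(x)=u_\gamma(x)$.
\end{proof}

\begin{lemma}[Encoding of markers]\label{lem: marker}
Let $\psi:\R^k\to\R$ be a nonzero rapidly decreasing function. There is $M_0$ such that the map
$u\mapsto\sum_{n\in\Z^k}u(n)\psi(\cdot-n)$ is injective on the set of bounded functions $u:\Z^k\to\R$ with
$M_0$-separated support.
\end{lemma}

\begin{proof}
Suppose not. Taking differences, we get for every $M$ a bounded $u_M\neq0$, supported on a union of two
$M$-separated sets, with $\sum_nu_M(n)\psi(\cdot-n)=0$. After scaling and translating, $\sup|u_M|=1$ and
$|u_M(0)|\geq1/2$. Along a subsequence $M\to\infty$, the $u_M$ converge pointwise to some $u$. Then
$u(0)\neq0$ and $u$ has at most two nonzero values. By dominated convergence,
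$u(0)\psi+u(n)\psi(\cdot-n)=0$ for some $n\neq0$. Comparing supremum norms gives $|u(n)|=|u(0)|$. So
$|\psi|$ has period $n$, which is impossible.
\end{proof}

\section{Contracted Voronoi cells}\label{sec: voronoi}

Let $N$ be a natural number and $Q=[0,N)^k$. In the next proposition, $n$ is a marker of $x$ when its
weight $w(T^nx)$ is positive. The number $\alpha_m(T^nx)$ measures to what extent the cube $n+m+Q$ belongs
to the marker $n$, and $\beta_m$ is a slightly wider cutoff.

\begin{proposition}\label{prop: cubes}
Given $N$ and $M_0$, there are a continuous function $w:X\to[0,\infty)$, a finite set $I\subset N\Z^k$ and
continuous functions $\alpha_m,\beta_m:X\to[0,1]$ $(m\in I)$ with the following properties for all
$x\in X$.
\begin{enumerate}
\item The sequence $(w(T^nx))_{n\in\Z^k}$ has $M_0$-separated support and determines every $\alpha_m(x)$.
If $\alpha_m(x)>0$ then $\beta_m(x)=1$.
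\item \textup{(Covering)} Every $t\in\R^k$ lies in a cube $n+m+Q$ with $n\in\Z^k$, $m\in I$ and
$\alpha_m(T^nx)=1$.
\item Suppose that $n\neq0$, $\beta_m(x)>0$, $\beta_l(T^nx)>0$, $s\in m+Q$ and $t\in l+Q$. Then
\begin{enumerate}
\item \textup{(Separation)} $|\theta s-(n+\theta t)|\geq r$;
\item \textup{(Triangularity)} if $\theta s=n+t$, then $w(T^nx)>w(x)+1$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c=N\sqrt k+1$ and choose $M\geq M_0$ with $(1-\theta)M\geq4c+r$. Let $U$ be given by the marker
property for $M$. By compactness there are a compact set $U'\subset U$ and $R>0$ with
$X=\bigcup_{|n|\leq R}T^{-n}U'$. Put $H=(R+\sqrt k)^2+3$. Take a continuous $w:X\to[0,H]$ equal to $H$ on
$U'$ and to $0$ outside $U$. The sequence $(w(T^nx))_n$ has $M$-separated support. Define
\[ e(x,t)=\max_{n\in\Z^k}\bigl(w(T^nx)-|t-n|^2\bigr)-\bigl(w(x)-|t|^2\bigr)\geq0. \]
The Voronoi cell of $0$ is the set where $e(x,\cdot)=0$. Every $t$ is within $R+\sqrt k$ of some $n$ with
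$w(T^nx)=H$, so the maximum is at least $3$. It is therefore attained among the $n$ with $|t-n|^2\leq H$,
and $e$ is continuous. It also follows that
\begin{equation}\label{eq: cell}
 e(x,t)\leq2\quad\Longrightarrow\quad w(x)>0\ \text{ and }\ |t|^2\leq H.
\end{equation}
Let $I$ be the set of $m\in N\Z^k$ such that $m+Q$ meets the ball $\{|t|^2\leq H\}$. For $m\in I$ put
\[ e_m(x)=\min_{t\in m+\overline Q}e(x,t),\qquad \alpha_m=\max(0,1-e_m),\qquad
   \beta_m=\min\bigl(1,\max(0,2-e_m)\bigr). \]
These functions are continuous, and (1) is clear. For (2), let $n$ maximize $w(T^nx)-|t-n|^2$. Then
$e(T^nx,t-n)=0$. Take $m\in N\Z^k$ with $t-n\in m+Q$. By \eqref{eq: cell} we have $m\in I$, and
$\alpha_m(T^nx)=1$.

Now we prove (3). There are $s',t'$ within $N\sqrt k$ of $s,t$ such that $e(x,s')\leq2$ and
$e(T^nx,t')\leq2$. By \eqref{eq: cell} both $w(x)$ and $w(T^nx)$ are positive, so $|n|\geq M$. Put
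$\Delta=w(T^nx)-w(x)$. The term $n$ in the maximum for $e(x,s')$ and the term $-n$ in the maximum for
$e(T^nx,t')$ give
\[ \Delta+2s'\cdot n-|n|^2\leq2,\qquad-\Delta-2t'\cdot n-|n|^2\leq2. \]
Since $|n|\geq1$, it follows that
\begin{equation}\label{eq: wall}
 s\cdot n\leq\frac{|n|^2-\Delta}{2}+c|n|,\qquad-t\cdot n\leq\frac{|n|^2+\Delta}{2}+c|n|.
\end{equation}
Adding these inequalities eliminates $\Delta$, and we obtain
\[ (n+\theta t-\theta s)\cdot n\geq(1-\theta)|n|^2-2c|n|\geq r|n|. \]
This proves (a). If $\theta s=n+t$, then \eqref{eq: wall} gives
\[ |n|^2=\theta s\cdot n-t\cdot n\leq\frac{1+\theta}{2}|n|^2+\frac{1-\theta}{2}\Delta+2c|n|. \]
Hence $(1-\theta)\Delta\geq|n|\bigl((1-\theta)|n|-4c\bigr)\geq1$, which proves (b).
\end{proof}

\section{Proof of Main Proposition}\label{sec: proof}

Let $f\in E_0$ and $\delta>0$ be given.

\textbf{Step 1: Choices.}
Take a compact set $K=-K\subset\Omega$ that contains $K_0$ and in which $f$ is band-limited. The set
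$\Omega\setminus K$ is open, symmetric and nonempty. So there is a nonzero real rapidly decreasing $\psi$
band-limited in a compact subset of $\Omega\setminus K$. Let $M_0$ be given by Lemma \ref{lem: marker}.
Put $\eta=\delta/(8C)$ and choose $\varepsilon\in(0,\delta)$ such that
\[ d(x,y)<\varepsilon\quad\Longrightarrow\quad|f(x,t)-f(y,t)|\leq\eta\quad(t\in[0,1]^k). \]
Let $N$ be a large multiple of $L$, and take $(\phi_v)_{v\in V}$ from Lemma \ref{lem: partition}. Pick
$x_v$ with $\phi_v(x_v)>0$. With $Q=[0,N)^k$, the equivariance of $f$ gives
\begin{equation}\label{eq: oscillation}
 \phi_v(x)>0\quad\Longrightarrow\quad|f(x,t)-f(x_v,t)|\leq\eta\quad(t\in Q).
\end{equation}
Take $w,I,\alpha_m,\beta_m$ from Proposition \ref{prop: cubes}. Put $q=\rho N^k$ and $G=\Gamma\cap(I+Q)$.
Each of the disjoint cubes $m+Q$ $(m\in I)$ contains exactly $q$ points of $G$. For $\gamma\in G$ we write
$m(\gamma)$ for the $m\in I$ with $\gamma\in m+Q$.

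\textbf{Step 2: A linear approximation of $f$.}
The information of the cell of $0$ is the vector
\[ z(x)=\bigl(\alpha_m(x)\,\phi_v(T^mx)\bigr)_{(m,v)\in I\times V}\in[0,1]^{I\times V}. \]
For $t\in\R^k$ define a linear form $F_t$ on $\R^{I\times V}$ and a total weight $\sigma(x,t)$ by
\[ F_t(z)=\sum_{(m,v):\ t\in m+Q}z_{m,v}\,f(x_v,t-m),\qquad
   \sigma(x,t)=\sum_{(n,m)\in\Z^k\times I:\ t\in n+m+Q}\alpha_m(T^nx). \]
Proposition \ref{prop: cubes} (2) gives $\sigma\geq1$. We claim that
\begin{equation}\label{eq: approximation}
 \Bigl|f(x,t)-\frac{1}{\sigma(x,t)}\sum_{n\in\Z^k}F_{t-n}\bigl(z(T^nx)\bigr)\Bigr|\leq\eta.
\end{equation}
Indeed, the second term is a convex combination of numbers $f(x_v,t-j)$, where $j=n+m$ satisfies
$t-j\in Q$ and $\phi_v(T^jx)>0$. By \eqref{eq: oscillation}, each of these is within $\eta$ of
$f(T^jx,t-j)=f(x,t)$. For fixed $t$, all these sums are finite and continuous in $x$. Continuity in $t$
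will not be needed.

\textbf{Step 3: Definition of $g$.}
Matrices whose minors are all nonzero are dense. So we can choose linear forms $A_\gamma$ $(\gamma\in G)$
on $\R^{I\times V}$ such that $|A_\gamma-F_{\theta\gamma}|\leq\eta$ on $[0,1]^{I\times V}$ and
\begin{equation}\label{eq: minors}
 \text{every square submatrix of the matrix with rows $A_\gamma$ is invertible.}
\end{equation}
Define continuous functions $b_\gamma:X\to\R$ by
\begin{equation}\label{eq: b}
 b_\gamma(x)=\frac{1}{\sigma(x,\theta\gamma)}
 \Bigl(A_\gamma\bigl(z(x)\bigr)+\sum_{n\neq0}F_{\theta\gamma-n}\bigl(z(T^nx)\bigr)\Bigr).
\end{equation}
By \eqref{eq: approximation}, the functions $u_\gamma(x)=b_\gamma(x)-f(x,\theta\gamma)$ are bounded by
$2\eta$. The functions $p_\gamma=\beta_{m(\gamma)}$ satisfy \eqref{eq: admissible} by Proposition
\ref{prop: cubes} (3a). Let $h$ be given by Lemma \ref{lem: interpolation}, and put $g_1=f+h$. Then $g_1$
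is band-limited in $K$, we have $\norm{g_1-f}\leq4C\eta=\delta/2$, and
\begin{equation}\label{eq: samples}
 g_1(x,\theta\gamma)=b_\gamma(x)\qquad\text{whenever }\alpha_{m(\gamma)}(x)>0.
\end{equation}
Next put
\[ g_2(x,t)=\tau\sum_{n\in\Z^k}w(T^nx)\,\psi(t-n), \]
with $\tau>0$ so small that $\norm{g_2}\leq\delta/2$. This is a signal map band-limited in
$\supp\hat\psi$. So $g=g_1+g_2$ belongs to $E_0$, and $\norm{g-f}\leq\delta$.

\textbf{Step 4: Decoding.}
Suppose $g(x)=g(y)$. Since $K$ and $\supp\hat\psi$ are disjoint, $g_1(x)=g_1(y)$ and $g_2(x)=g_2(y)$. By
Lemma \ref{lem: marker}, $w(T^nx)=w(T^ny)$ for all $n$. Hence
\begin{equation}\label{eq: same cubes}
 \alpha_m(T^nx)=\alpha_m(T^ny)\quad(n\in\Z^k,\ m\in I),\qquad\sigma(x,\cdot)=\sigma(y,\cdot).
\end{equation}
We claim that the set $B=\{n\in\Z^k\mid z(T^nx)\neq z(T^ny)\}$ is empty. Suppose not. Since $w$ is
bounded, we can pick a point of $B$ whose weight is within $1$ of the supremum of the weights over $B$.
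Translating $x$ and $y$ together, we may assume that this point is $0$. Thus
\begin{equation}\label{eq: heaviest}
 0\in B,\qquad w(T^nx)\leq w(x)+1\quad(n\in B).
\end{equation}
Let $J=\{m\in I\mid\alpha_m(x)>0\}$, and let $\gamma$ be one of the $q\cdot\#J$ points of
$\Gamma\cap(J+Q)$. By \eqref{eq: samples} we have $b_\gamma(x)=b_\gamma(y)$. Compare the terms with
$n\neq0$ in \eqref{eq: b}. If such a term is nonzero for $x$ or for $y$, then $\theta\gamma-n\in l+Q$ for
some $l\in I$ with $\alpha_l(T^nx)=\alpha_l(T^ny)>0$. Proposition \ref{prop: cubes} (3b), with $s=\gamma$
and $t=\theta\gamma-n$, then gives $w(T^nx)>w(x)+1$. So $n\notin B$ by \eqref{eq: heaviest}, and the term
is the same for $x$ and $y$. All these terms therefore cancel, leaving
\[ A_\gamma\bigl(z(x)-z(y)\bigr)=0\qquad\bigl(\gamma\in\Gamma\cap(J+Q)\bigr). \]
These are $q\cdot\#J$ equations. By Lemma \ref{lem: partition} (1) and \eqref{eq: same cubes}, each of
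$z(x)$ and $z(y)$ has at most $q\cdot\#J/2$ nonzero entries, so their difference has at most $q\cdot\#J$.
Now \eqref{eq: minors} forces $z(x)=z(y)$. This contradicts $0\in B$ and proves the claim.

Finally, by Proposition \ref{prop: cubes} (2) there are $n$ and $m$ with $\alpha_m(T^nx)=1$ and
$0\in n+m+Q$. Put $j=n+m$, so that $-j\in[N]$. From $z(T^nx)=z(T^ny)$ and \eqref{eq: same cubes} we get
$\phi_v(T^jx)=\phi_v(T^jy)$ for all $v$. Lemma \ref{lem: partition} (2) now gives
\[ d(x,y)\leq d_{[N]}(T^jx,T^jy)<\varepsilon<\delta. \]
This proves Proposition \ref{prop: main}, and with it Main Theorems \ref{main: discrete} and
\ref{main: continuous}. \qed

\section{Other frequency domains and open problems}\label{sec: other}

Problem (2) in \cite[Section 7]{GQT} conjectures an embedding theorem for complex signals band-limited in
a reasonably regular compact set, such as a semi-algebraic one. Our proof gives this for every compact set
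whose boundary has measure zero. We write $|\cdot|$ also for Lebesgue measure.

\begin{theorem}\label{thm: general}
Let $\Sigma\subset\R^k$ be compact. Every system $(X,\Z^k,T)$ with the marker property and
$\mdim(X)<|\mathrm{Int}\,\Sigma|$ embeds in the shift on the space of continuous functions
$\varphi:\R^k\to\mathbb C$ band-limited in $\Sigma$ with $\sup|\varphi|\leq1$.
\end{theorem}

\begin{proof}
Multiplication by $e^{2\pi\sqrt{-1}\,\xi\cdot t}$ with $\xi\in\Z^k$ commutes with the shift. So we may
translate $\Sigma$ by an integer vector and assume $\Sigma\cap(-\Sigma)=\emptyset$. Put
$\Omega=\mathrm{Int}\,\Sigma\cup(-\mathrm{Int}\,\Sigma)$, so that $|\Omega|>2\,\mdim(X)$. It suffices to
find an injective signal map $g$ band-limited in $\overline\Omega$. Indeed, convolve $g(x)$ with a rapidly
decreasing function whose Fourier transform is $1$ near $\Sigma$ and $0$ near $-\Sigma$. The result
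$g_+(x)$ is band-limited in $\Sigma$ and satisfies $g(x)=2\,\mathrm{Re}\,g_+(x)$, so a small multiple of
$g_+$ is an embedding.

Sections \ref{sec: main}--\ref{sec: proof} used only that $\Omega$ is bounded, open and symmetric, and that
Condition \ref{cond} holds. So it remains to verify this condition. Let $Z=-Z$ be the set of $j\in\Z^k$ for
which the cube $L^{-1}(j+[-1/2,1/2]^k)$ lies in $\Omega$. Fix $L$ so large that
$\rho:=\#Z/L^k>2\,\mdim(X)$. Fix $\theta<1$ so close to $1$ that these cubes stay in $\Omega$ when dilated
by $\theta^{-1}$.

The real trigonometric polynomials with frequencies in $(\theta L)^{-1}Z$ are $\theta L\Z^k$-periodic and
form a space of dimension $\#Z$. Evaluations at points of $[0,\theta L)^k$ span the dual space, so some of
them form a basis. Hence there are a set $\Gamma_0\subset[0,L)^k$ of $\#Z$ points and such polynomials
$P_\gamma$ $(\gamma\in\Gamma_0)$ with $P_\gamma(\theta\gamma)=1$ and $P_\gamma(\theta\gamma')=0$ for
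$\gamma'\in\Gamma_0\setminus\{\gamma\}$. Put $\Gamma=\Gamma_0+L\Z^k$, let $P_\gamma$ depend only on
$\gamma$ modulo $L\Z^k$, and define
\[ \chi(t)=\chi_*(t)\prod_{i=1}^k\sinc\Bigl(\frac{t_i}{\theta L}\Bigr),\qquad
   \chi_\gamma(t)=P_\gamma(t)\,\chi(t-\theta\gamma). \]
Here $\chi_*$ is as in Subsection \ref{subsec: notation}, with $\supp\hat\chi_*$ so small that
$K_0=(\theta L)^{-1}Z+\supp\hat\chi$ lies in $\Omega$. Parts (1) and (2) of Condition \ref{cond} are
immediate. Part (3) holds because $\chi(0)=1$ and $\chi$ vanishes on $\theta L\Z^k\setminus\{0\}$.
\end{proof}

We close with two questions that our argument does not settle.

\begin{enumerate}
\item For $k\geq2$, can the marker property be dropped if mean dimension is replaced by dynamical
dimension, as in Shi's theorem \cite{Shi} for $k=1$?
\item Proposition \ref{prop: cubes} uses Euclidean homotheties. Does it have an analogue for lattices in
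nilpotent Lie groups that admit dilations?
\end{enumerate}

\end{document}
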